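\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\kk}{\mathsf{k}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CJ}{\mathcal{J}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CU}{\mathcal{U}}
\newcommand{\CX}{\mathcal{X}}
\newcommand{\CY}{\mathcal{Y}}
\newcommand{\Gr}{\mathsf{Gr}}
\newcommand{\GL}{\mathsf{GL}}
\newcommand{\at}{\mathsf{at}}
\DeclareMathOperator{\Hom}{\mathsf{Hom}}
\DeclareMathOperator{\Ext}{\mathsf{Ext}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
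\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\renewenvironment{proof}{\noindent{\sf Proof:}}{\qed\medskip}

\title{Fano visitors in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that Bondal's Fano visitor problem has a negative answer for Frobenius split
Fano varieties: in every positive characteristic there is a rational threefold whose
derived category embeds into that of no such variety, smooth or singular.
In the Appendix we prove that in odd characteristic liftability modulo $p^2$ is
inherited along fully faithful functors between derived categories of smooth
projective varieties.
\end{abstract}

\maketitle

\section{Introduction}

A smooth projective variety $X$ is a Fano visitor if its derived category of coherent
sheaves embeds fully faithfully into the derived category of a Fano variety, which is
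then called a host of~$X$. For instance, a hyperelliptic curve is hosted by an
intersection of two quadrics~\cite{BO}. In 2011 A.~Bondal asked whether every smooth
projective variety is a Fano visitor, see~\cite{BBF}.

Over the complex numbers hosts have since been found for plane curves~\cite{BBF},
for complete intersections~\cite{KKLL}, for general and then for all
curves~\cite{FK,N}, and for various surfaces~\cite{KL,Tu}. All these results are
positive, and we know of no obstruction to the existence of a host in the literature.

In characteristic $p$ the question can be asked for two classes of hosts. One may
require only that the anticanonical class be ample. Such varieties can violate the
Kodaira vanishing theorem~\cite{To} and can even have $H^1(\CO)\ne0$~\cite{WW}.
Or one may also require the host to be Frobenius split. This restores the Kodaira
vanishing~\cite{MR}, and it holds for almost all reductions of any complex Fano
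variety~\cite{SS}. A visitor of a split Fano variety need not itself be split or
ordinary. Indeed, we will see that every smooth complete intersection has a split
Fano host.

In this paper we answer the second form of the question. The answer is negative for
every~$p$. It stays negative if the host is allowed arbitrary singularities and the
visitor is required to be a rational threefold with a full exceptional collection.
For smooth hosts there are counterexamples already among surfaces and, if $p$ is odd,
among Fano varieties themselves.

The reason is that a split variety lifts modulo $p^2$, and it carries a part of the
geometry of its visitors along. In the case of the threefold we find finitely many
line bundles whose morphisms encode the projective plane over $\FF_p$, and show that
a lifting of any host would lift this plane. For the other examples we prove a general
statement: if $p$ is odd, or if the visitor has no bivector fields, then the visitor
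lifts modulo $p^2$ whenever the host does.

The varieties themselves are not new. The threefold is a slight modification of the
non-liftable blowup of Achinger and Zdanowicz~\cite{AZ}, to whom the use of the finite
plane is also due; see~\cite{LS} for earlier non-liftable rational varieties.
The surfaces come from Mumford~\cite{Mu}, and the Fano varieties are varieties of
unseparated flags in the sense of~\cite{HL}. What we prove is that all their hosts
are non-liftable as well. It is known that semiorthogonal components deform together
with a smooth proper variety~\cite{BOR}, but this gives only a noncommutative lifting
of the visitor. Our comparison of the commutative obstructions follows the method of
Toda~\cite{Td} and of Huybrechts and Thomas~\cite{HT}.

We do not decide Bondal's question over the complex numbers, nor for arbitrary Fano
hosts in characteristic $p$. For the latter our results show that a positive answer
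would require Fano varieties which lift to no ring where $p\ne0$.

\section{Liftings of Fano varieties}

Here we collect the facts about liftings and splittings that will be used.
The ground field $\kk$ is algebraically closed of characteristic $p>0$.
We write $W$ for its ring of Witt vectors, put $W_2=W/p^2$, and denote the absolute
Frobenius morphism by $F$.

\begin{definition}
Let $R$ be an Artinian local ring with residue field $\kk$. A {\sf lifting} of a
$\kk$-scheme $Y$ over $R$ is a flat $R$-scheme $\CY$ with an isomorphism
$\CY\otimes_R\kk\cong Y$. We call $Y$ {\sf liftable} if it has a lifting over some
$R$ in which $p\ne0$, and {\sf $W_2$-liftable} if it has a lifting over $W_2$.
\end{definition}

\begin{definition}[\cite{MR}]
A $\kk$-scheme $Y$ is {\sf Frobenius split}, or just {\sf split}, if the morphism of
$\CO_Y$-modules $\CO_Y\to F_*\CO_Y$ has a left inverse.
\end{definition}

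Fano varieties coming from characteristic zero are split in the following sense.

\begin{theorem}[\cite{SS}]
Let $Y$ be a log Fano variety in characteristic zero, for example a smooth Fano
variety. For any model of $Y$ over a finitely generated subring $A$ of the ground
field, the fibers over the closed points of a dense open subset of
$\operatorname{Spec}A$ are split.
\end{theorem}

The only consequence of splitting that we need is the next one. It involves no
assumption on singularities.

\begin{theorem}[\cite{La,Z}]\label{splitlift}
A split scheme of finite type over $\kk$ is $W_2$-liftable.
\end{theorem}

For smooth varieties $W_2$-liftability is governed by one cohomology class, whose
construction is recalled in the Appendix.

\begin{theorem}[{\cite[III.2.1]{Il}}]\label{obs}
A smooth variety $Y$ carries a class $\kappa_Y\in H^2(Y,T_Y)$ which vanishes if and
only if $Y$ is $W_2$-liftable.
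\end{theorem}

\begin{remark}\label{an}
If $Y$ is smooth of dimension $n$, then $T_Y\cong\Omega_Y^{n-1}\otimes\omega_Y^{-1}$.
So a smooth Fano variety which satisfies the Akizuki--Nakano vanishing theorem has
$H^2(Y,T_Y)=0$ and is $W_2$-liftable, whether it is split or not.
\end{remark}

Finally, we will use a special case of the theorem of Deligne and Illusie.

\begin{theorem}[\cite{DI}]\label{di}
On a smooth proper $W_2$-liftable variety every global $1$-form is closed.
\end{theorem}

\section{Visitors and hosts}

We write $\D^b(Y)$ for the bounded derived category of coherent sheaves on $Y$.
Functors between such categories over $\kk$ are assumed exact and $\kk$-linear.
Projective bundles parameterize lines.

\begin{definition}[cf.~\cite{BBF,KKLL}]
Let $X$ be a smooth projective variety. A proper $\kk$-scheme $Y$ is a {\sf host} of
$X$ if there is a fully faithful functor $\D^b(X)\to\D^b(Y)$.
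\end{definition}

When $Y$ is singular we do not ask that the image consist of perfect complexes, nor
that the functor have a kernel. Here is the split form of Bondal's question.

\begin{question}\label{mainq}
Does every smooth projective variety over $\kk$ have a host which is a split Fano
variety?
\end{question}

Our main result, combined with Theorem~\ref{splitlift}, says that it does not.

\begin{theorem}\label{maint}
Let $\kk$ be an algebraically closed field of characteristic $p>0$.
\begin{enumerate}
\item[(i)] There is a smooth projective rational threefold with a full exceptional
collection which has no liftable host. In particular, it has no split host.
\item[(ii)] There is a smooth projective surface which has no smooth projective
$W_2$-liftable host.
\item[(iii)] If $p$ is odd, there is a smooth Fano variety of dimension $2p-1$ which
has no smooth projective $W_2$-liftable host.
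\end{enumerate}
\end{theorem}

The three parts are established in the next section, as Corollaries~\ref{cor3},
\ref{cor2} and~\ref{corf}. The last two rest on the following criterion, which is
proved in the Appendix.

\begin{theorem}\label{crit}
Let $X$ be a smooth projective variety which has a smooth projective $W_2$-liftable
host. If $p$ is odd, or if $H^0(X,\Lambda^2T_X)=0$, then $X$ is $W_2$-liftable.
\end{theorem}

Before turning to the proofs we check that split Fano varieties do have many visitors.
The hosts of complete intersections constructed in~\cite{KKLL} turn out to be split
whatever the visitor is.

\begin{proposition}\label{ci}
Every smooth complete intersection $X\subset\PP^m$ has a smooth split Fano host.
\end{proposition}
\begin{proof}
We first recall the construction. Let $f_1,\dots,f_l$ be the equations of $X$, of
degrees $d_1,\dots,d_l$, and choose $c\ge\max(3,\sum d_j)$. Add coordinates
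$y_1,\dots,y_c$. Then $X$ is the transversal zero locus of the section $(f,y)$ of
$E=\bigoplus\CO(d_j)\oplus\CO(1)^{\oplus c}$ on $\PP^{m+c}$. Let $u_j,v_i$ be the
fiber coordinates on $P=\PP(E^*)$, and let $Y\subset P$ be the zero locus of
$$
w=\sum u_jf_j+\sum v_iy_i.
$$
At a singular point of $Y$ we would have $f=y=0$ and
$\sum u_j\,df_j+\sum v_i\,dy_i=0$, contrary to transversality. So $Y$ is smooth, and
it is a host of $X$ by~\cite[Proposition~2.2]{O3}. Let $h$ be the hyperplane class of
$\PP^{m+c}$ and $\xi$ the class of $\CO_P(1)$. By adjunction
$$
-K_Y=(l+c-1)(\xi-h)+\Big(m+l+c-\sum d_j\Big)h.
$$
Both coefficients are positive, and $\xi-h$ is globally generated and relatively very
ample. Hence $Y$ is a Fano variety.

The variety $P$ is toric. Let $z$ be the product of all its homogeneous coordinates.
Since $w$ has the multidegree of $v_1y_1$, the polynomial $s=w\cdot z/(v_1y_1)$ is a
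section of $\omega_P^{-1}$. The coefficient of $z^{p-1}$ in $s^{p-1}$ equals the
coefficient of $(v_1y_1)^{p-1}$ in $w^{p-1}$, which is $1$. By the criterion of Mehta
and Ramanathan, $s^{p-1}$ defines a splitting of $P$ compatible with each component
of the divisor of $s$, see~\cite[Sections~1.2--1.4]{BK}. Therefore $Y$ is split.
\end{proof}

\section{Three examples}

We now prove the three parts of Theorem~\ref{maint} in turn.

\subsection{The case of a rational threefold}

Let $V=\kk^4$ and let $\Pi\subset\PP(V)$ be a plane defined over~$\FF_p$. In this
subsection $a$ runs over the $\FF_p$-points of $\Pi$ and $\ell$ over its
$\FF_p$-lines. Let $\tau:X_1\to\PP(V)$ be the blowup of all the points $a$. Any two of
the lines meet at one of these points, so their strict transforms $\ell'\subset X_1$
are disjoint. Let $\sigma:X\to X_1$ be the blowup of all the curves~$\ell'$.
Then $X$ is a smooth projective rational threefold, and it has a full exceptional
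collection by Orlov's blowup formula~\cite{O1}.

Denote by $H$, $E_a$ and $E_\ell$ the hyperplane class and the exceptional divisors,
as well as their pullbacks. We will use the line bundles
$$
M=\CO_X(H),\qquad
M_a=\CO_X(H-E_a),\qquad
M_\ell=\CO_X\Big(H-E_\ell-\sum_{a\in\ell}E_a\Big).
$$
Thus $M_\ell\subset M_a\subset M$ whenever $a\in\ell$. Let $a^\perp$ and $\ell^\perp$
be the subspaces of $V^*$ formed by the linear forms vanishing on $a$ and on $\ell$.

\begin{lemma}\label{exts}
Every line bundle on $X$ is exceptional. The graded spaces
$$
\Ext^\bullet(\CO_X,M)=V^*,\qquad
\Ext^\bullet(\CO_X,M_a)=a^\perp,\qquad
\Ext^\bullet(\CO_X,M_\ell)=\ell^\perp
$$
are concentrated in degree $0$. For $a\in\ell$ each of the spaces
$\Ext^\bullet(M_a,M)$, $\Ext^\bullet(M_\ell,M)$ and $\Ext^\bullet(M_\ell,M_a)$ is
one-dimensional and is spanned by the inclusion.
\end{lemma}
\begin{proof}
Put $\rho=\tau\sigma$. If $D$ is a sum of distinct divisors $E_a$ and $E_\ell$,
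possibly empty, then the projection formula, applied to the two blowups in turn,
gives $R\rho_*\CO_X(D)=\CO_{\PP(V)}$. So $H^\bullet(X,\CO_X(D))=\kk$, which proves the
first and the last claims.

Next, $R\rho_*\CO_X(-E_a)$ is the ideal sheaf $I_a$. Fix $\ell$, let $S$ be the set of
its $\FF_p$-points, and put $E_S=\sum_{a\in S}E_a$. We have
$R\sigma_*\CO_X(-E_\ell-E_S)=I_{\ell'}(-E_S)$ and an exact sequence
$$
0\to I_{\ell'}(-E_S)\to\CO_{X_1}(-E_S)\to\CO_{\ell'}(-E_S)\to0.
$$
The functor $R\tau_*$ takes the second map to the surjection $I_S\to I_S/I_\ell$.
Hence $R\rho_*M_\ell=I_\ell(1)$. It remains to compute the cohomology of $\CO(1)$,
$I_a(1)$ and $I_\ell(1)$ on $\PP(V)$, which is as stated.
\end{proof}

The next lemma transports such data to a lifting of a host.

\begin{lemma}\label{liftobj}
Let $\CY$ be a lifting over $R$ of a proper $\kk$-scheme $Y$, and let $i:Y\to\CY$ be
the inclusion.
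\begin{enumerate}
\item[(a)] If $A\in\D^b(Y)$ and $\Ext^2(A,A)=0$, then $A\cong Li^*\CE$ for some
$\CE\in\D^b(\CY)$ of finite Tor-dimension over $R$.
\item[(b)] Let $\CE$, $\CF$ be such lifts of $A$, $B$, and assume that
$\Ext^j(A,B)=0$ for $j\ne0$. Then $\Hom(\CE,\CF)$ is a free $R$-module, and $Li^*$
induces an isomorphism $\Hom(\CE,\CF)\otimes_R\kk\cong\Hom(A,B)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Factor $R\to\kk$ into square zero extensions with kernel isomorphic to $\kk$.
By~\cite[Theorem~3.1.1]{Li} and adjunction, the obstruction to extending a lift of $A$
through one such step lies in $\Ext^2(A,A)$. This proves~(a).

For a finite $R$-module $N$ put $T^j(N)=\Ext^j(\CE,\CF\otimes^{L}_RN)$.
By flatness of $\CY$ and adjunction, $T^j(\kk)=\Ext^j(A,B)$. Induction on the length
of $N$ gives $T^j=0$ for $j\ne0$, so the functor $T^0$ is exact. Consequently
$T^0(N)=T^0(R)\otimes_RN$ and the module $T^0(R)$ is flat. A flat module over an
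Artinian local ring is free.
\end{proof}

We also need the classical fact that the plane over $\FF_p$ remembers the
characteristic; cf.~\cite{AZ}.

\begin{lemma}\label{plane}
Let $R$ be a local ring with residue field $\kk$. Suppose that for every
$a\in\PP^2(\FF_p)$ we are given a vector $\tilde a\in R^3$ whose reduction spans $a$,
and that $\det(\tilde a,\tilde b,\tilde c)=0$ whenever $a,b,c$ are collinear.
Then $p=0$ in $R$.
\end{lemma}
\begin{proof}
We may rescale the vectors by units and change the basis by a matrix with scalar
reduction. So we can assume that the points $(1:0:0)$, $(0:1:0)$, $(0:0:1)$, $(1:1:1)$
have their standard lifts, and that the lift of each $(i:j:1)$ has last
coordinate~$1$. The lines through the first two points show that this lift has the
form $(x_i,y_j,1)$, where $x_i$ depends only on $i$ and $y_j$ only on $j$.
The line through $(0:0:1)$ and $(1:1:1)$ gives $y_i=x_i$. The same line and the line
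at infinity show that the lift of $(1:1:0)$ is a unit multiple of $(1,1,0)$.
Finally, $x_0=0$ and $x_1=1$, so for each $i\in\FF_p$ we have
$$
0=\det\big((1,1,0),\,(1,0,1),\,(x_{i+1},x_i,1)\big)=x_{i+1}-x_i-1.
$$
Summing over $i$ we get $p=0$.
\end{proof}

\begin{corollary}\label{cor3}
The threefold $X$ has no liftable host.
\end{corollary}
\begin{proof}
Let $\Phi:\D^b(X)\to\D^b(Y)$ be fully faithful and let $\CY$ be a lifting of $Y$
over~$R$. The images under $\Phi$ of $\CO_X$, $M$, $M_a$, $M_\ell$ are exceptional,
so they have lifts $\CE$, $\CM$, $\CM_a$, $\CM_\ell$ by Lemma~\ref{liftobj}(a).
Part~(b) of that lemma applies to every pair listed in Lemma~\ref{exts}.

In particular, $U=\Hom(\CE,\CM)$ is a free module with reduction $V^*$, and for
$a\in\ell$ the inclusions lift to generators
$$
u_a\in\Hom(\CM_a,\CM),\qquad
u_\ell\in\Hom(\CM_\ell,\CM),\qquad
u_{a\ell}\in\Hom(\CM_\ell,\CM_a)
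$$
of free modules of rank $1$. Consider the submodules
$$
U_a=u_a\circ\Hom(\CE,\CM_a),\qquad U_\ell=u_\ell\circ\Hom(\CE,\CM_\ell)
$$
of $U$. They are images of maps of free modules which are injective after reduction.
So they are direct summands of ranks $3$ and $2$, with reductions $a^\perp$ and
$\ell^\perp$. If $a\in\ell$, then $u_a\circ u_{a\ell}$ has the same reduction as
$u_\ell$, so it is a unit multiple of $u_\ell$. Therefore $U_\ell\subset U_a$.

Let $e_a\in U^*$ generate the annihilator of $U_a$. Its reduction spans
$a\in\PP(V)$. For $a\in\ell$ the vector $e_a$ lies in the annihilator of $U_\ell$,
which is free of rank $2$. Choose a linear map $V\to\kk^3$ which is defined over
$\FF_p$ and identifies $\Pi$ with $\PP^2$, lift it to a map $U^*\to R^3$, and let
$\tilde a$ be the image of~$e_a$. These vectors satisfy the assumptions of
Lemma~\ref{plane}. Hence $p=0$ in $R$.
\end{proof}

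\subsection{The case of a surface}

Here the starting point is the following example.

\begin{theorem}[\cite{Mu}]
In every positive characteristic there is a smooth projective surface $S_0$ with a
global $1$-form which is not closed.
\end{theorem}

Blowing up a point outside the base locus of a nonempty anticanonical system lowers
the number of independent anticanonical sections by one. So after finitely many
blowups of points of $S_0$ we get a surface $S$ with
$H^0(S,\Lambda^2T_S)=H^0(S,\omega_S^{-1})=0$.

\begin{corollary}\label{cor2}
The surface $S$ has no smooth projective $W_2$-liftable host.
\end{corollary}
\begin{proof}
The pullback of Mumford's form to $S$ is not closed, so $S$ is not $W_2$-liftable by
Theorem~\ref{di}. Now apply Theorem~\ref{crit}.
\end{proof}

\begin{remark}
Every smooth projective variety of dimension at least $6$ is birational to one with
the same property. Indeed, blow up a point, embed $S$ into the exceptional projective
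space, and blow it up. By~\cite{O1}, any host of the resulting variety is a host
of~$S$.
\end{remark}

\subsection{The case of a Fano variety}

Assume that $p$ is odd and put $n=p+1$. Let $\CU$ be the tautological subbundle on
$G=\Gr(2,n)$ and let
$$
\pi:Z=\PP_G(F^*\CU)\to G.
$$
Then $Z$ is a smooth subvariety of $G\times\PP^{n-1}$ of dimension $2p-1$. If $h$ and
$\xi$ are the hyperplane classes of the two factors, then
$-K_Z=(n-p)h+2\xi=h+2\xi$. Thus $Z$ is a Fano variety.

\begin{lemma}\label{fu}
The bundle $F^*\CU$ does not lift to a vector bundle on the Grassmannian $G_{W_2}$.
\end{lemma}
\begin{proof}
Write $G=B^\circ/\GL_2$, where $B^\circ$ is the set of injective maps in
$B=\Hom(\kk^2,\kk^n)$. The complement of $B^\circ$ has codimension $n-1\ge3$, so
$H^0(B^\circ,\CO)=\kk[B]$ and $H^1(B^\circ,\CO)=0$. The pullback of $F^*\CU$ to
$B^\circ$ is $\CO\otimes N$, where $N$ is the Frobenius twist of the standard
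representation of $\GL_2$.

Suppose that a lift exists, and let $\Gamma$ be the module of sections of its pullback
to $B^\circ_{W_2}$. By the vanishing of $H^1$, it is a flat $W_2$-module with
reduction $\kk[B]\otimes N$. It is also a representation of the group scheme $\GL_2$
over $W_2$. Let $\tilde N\subset\Gamma$ be the summand on which the center acts with
weight $p$. Then $\tilde N$ is a representation of $\GL_2$, free of rank $2$ over
$W_2$, with reduction~$N$.

Let $e,f$ be the standard nilpotent elements of the Lie algebra. They act by zero on
$N$, so their actions on $\tilde N$ are divisible by $p$, and $[e,f]$ acts on
$\tilde N$ by zero. But the torus $\mathrm{diag}(t,t^{-1})$ has weights $p$ and $-p$
on $N$, and hence on $\tilde N$. So $[e,f]$ acts as $\mathrm{diag}(p,-p)$, which is
not zero over~$W_2$.
\end{proof}

\begin{corollary}\label{corf}
The Fano variety $Z$ has no smooth projective $W_2$-liftable host.
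\end{corollary}
\begin{proof}
By Theorem~\ref{crit} it suffices to show that $Z$ is not $W_2$-liftable. Suppose that
$\CX$ is a lifting of $Z$ over $W_2$. We descend it to $G$ as in~\cite{CS,LS}.
Since $R\pi_*\CO_Z=\CO_G$, the sequence $0\to\CO_Z\to\CO_\CX\to\CO_Z\to0$ stays exact
under $\pi_*$, and the sheaf $\pi_*\CO_\CX$ defines a lifting of $G$. This lifting is
isomorphic to $G_{W_2}$, because $H^1(G,T_G)=0$ by the Kempf vanishing theorem.

As $H^2(Z,\CO_Z)=0$, the line bundle $\CO_Z(\xi)$ lifts to a line bundle $\CL$
on~$\CX$. We have $R\pi_*\CO_Z(\xi)=F^*\CU^*$, so in the same way $\pi_*\CL$ is a
vector bundle on $G_{W_2}$ lifting $F^*\CU^*$. Its dual contradicts Lemma~\ref{fu}.
\end{proof}

\subsection{Hosts which do not lift}

The variety $Z$ is its own host. So, for odd $p$, being a Fano visitor is strictly
weaker than having a smooth split Fano host. For the other two examples we do not know
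whether the splitting condition can be dropped.

\begin{question}
Does the threefold $X$, or the surface $S$, have a smooth Fano host?
\end{question}

By Remark~\ref{an} such a host would violate the Akizuki--Nakano vanishing theorem.
Nor could it be a complete intersection in a product of projective spaces and
Grassmannians, since the equations of a complete intersection can be lifted.

\section{Appendix. The lifting obstruction and Hochschild cohomology}

In this Appendix we prove Theorem~\ref{crit}. We first send the class $\kappa_X$ to
the Hochschild cohomology of $X$ and show that a $W_2$-liftable host forces its image
to vanish. Then we examine the kernel of this map.

Let $X$ be a smooth variety over $\kk$. Since $\LL_{\kk/W}\cong\kk[1]$, the
transitivity triangle of cotangent complexes for
$X\to\operatorname{Spec}\kk\to\operatorname{Spec}W$ takes the form
\begin{equation}\label{tri}
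\CO_X[1]\longrightarrow\LL_{X/W}\longrightarrow\Omega_X
\xrightarrow{\ \kappa_X\ }\CO_X[2].
\end{equation}
Its last arrow is the class of Theorem~\ref{obs}, see~\cite[III.2.1]{Il}.
For a perfect complex $K$ on $X$ we denote by $\at(K):K\to K\otimes\Omega_X[1]$ its
Atiyah class. Shifts of morphisms are omitted from the notation.

\begin{lemma}\label{atk}
The composition $(1\otimes\kappa_X)\circ\at(K):K\to K[3]$ is zero.
\end{lemma}
\begin{proof}
The Atiyah class is functorial with respect to the base~\cite[IV.2.3]{Il}. Hence
$\at(K)$ factors through the Atiyah class $K\to K\otimes\LL_{X/W}[1]$ of $K$ relative
to $W$. Two consecutive arrows of~\eqref{tri} have zero composition.
\end{proof}

From now on $X$ is smooth and projective. Let $\Delta:X\to X\times X$ be the diagonal
and $\CJ$ its ideal. The extension
$$
0\to\Delta_*\Omega_X\to\CO_{X\times X}/\CJ^2\to\CO_\Delta\to0
$$
defines the universal Atiyah class $\alpha:\CO_\Delta\to\Delta_*\Omega_X[1]$.
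It gives a map
$$
\chi:H^2(X,T_X)=\Ext^2(\Omega_X,\CO_X)\to\Ext^3(\CO_\Delta,\CO_\Delta),\qquad
\chi(\kappa)=\Delta_*\kappa\circ\alpha.
$$

\begin{proposition}\label{vanish}
If $X$ has a smooth projective $W_2$-liftable host $Y$, then $\chi(\kappa_X)=0$.
\end{proposition}
\begin{proof}
By Orlov's representability theorem~\cite{O2} (the adjoints required there exist
by~\cite{BV}), a fully faithful functor $\Phi:\D^b(X)\to\D^b(Y)$ has a kernel
$K\in\D^b(X\times Y)$. Write $\at(K)=(\at_X,\at_Y)$ according to the decomposition
$\Omega_{X\times Y}=\mathrm{pr}_X^*\Omega_X\oplus\mathrm{pr}_Y^*\Omega_Y$.
The triangle~\eqref{tri} is functorial, so the components of $\kappa_{X\times Y}$ are
the pullbacks of $\kappa_X$ and $\kappa_Y$. The second one is zero by assumption.
Thus Lemma~\ref{atk} on $X\times Y$ gives
\begin{equation}\label{partial}
(1\otimes\mathrm{pr}_X^*\kappa_X)\circ\at_X=0.
\end{equation}

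Consider the functor
$$
\Psi:\D^b(X\times X)\to\D^b(X\times Y),\qquad
\Psi(C)=R\mathrm{pr}_{13*}(\mathrm{pr}_{12}^*C\otimes^L\mathrm{pr}_{23}^*K),
$$
where the projections are those of $X\times X\times Y$. It takes $A\boxtimes B$ to
$A\boxtimes\Phi(B)$. External products generate $\D^b(X\times X)$ as a thick
subcategory, so $\Psi$ is fully faithful by the K\"unneth formula.

We have $\Psi(\Delta_*A)=K\otimes\mathrm{pr}_X^*A$ functorially in $A$. The object
$\Psi(\CO_{X\times X}/\CJ^2)$ is the complex of first order principal parts of $K$
relative to $Y$. Hence $\Psi(\alpha)$ is, up to sign, the Atiyah class of $K$ relative
to $Y$, that is, $\at_X$. So~\eqref{partial} says that $\Psi(\chi(\kappa_X))=0$.
Since $\Psi$ is faithful, $\chi(\kappa_X)=0$.
\end{proof}

In characteristic zero $\chi$ is injective by the Hochschild--Kostant--Rosenberg
decomposition. That decomposition may fail in characteristic $p$, see~\cite{ABM}.
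The small part of it which we need follows from the symmetry of the diagonal.

\begin{lemma}\label{inj}
If $p$ is odd, or if $H^0(X,\Lambda^2T_X)=0$, then $\chi$ is injective.
\end{lemma}
\begin{proof}
Put $\CH=L\Delta^*\CO_\Delta$. Its cohomology sheaf in degree $-j$ is
$\Lambda^j(\CJ/\CJ^2)=\Omega_X^j$, and this identification is multiplicative.
By adjunction $\alpha$ corresponds to a morphism $\alpha':\CH\to\Omega_X[1]$, which is
an isomorphism on the cohomology sheaves in degree $-1$, and $\chi(\kappa)$
corresponds to $\kappa\circ\alpha'$. Restricting $\alpha'$ to the truncation we get a
distinguished triangle
$$
\tau_{\le-1}\CH\longrightarrow\Omega_X[1]\longrightarrow(\tau_{\le-2}\CH)[1].
$$
Suppose that $\chi(\kappa)=0$. Then $\kappa:\Omega_X[1]\to\CO_X[3]$ factors through
the last term of this triangle. For degree reasons any morphism from that term to
$\CO_X[3]$ factors through its top cohomology $\Omega_X^2[3]$. Therefore
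$$
\kappa=\beta\circ\varepsilon,\qquad
\beta\in\Hom(\Omega^2_X,\CO_X)=H^0(X,\Lambda^2T_X),
$$
where $\varepsilon\in\Ext^2(\Omega_X,\Omega_X^2)$ is the class of the complex
$\tau_{\ge-2}\tau_{\le-1}\CH$. If $H^0(X,\Lambda^2T_X)=0$, this gives $\kappa=0$.

Now let $p$ be odd. The transposition of the factors of $X\times X$ fixes the diagonal
pointwise, so it induces an automorphism of $\CH$ in $\D^b(X)$. This automorphism acts
by $-1$ on $\CJ/\CJ^2$, and hence by $+1$ on $\Lambda^2(\CJ/\CJ^2)$. Truncation
triangles are functorial, so $\varepsilon=-\varepsilon$. Thus $\varepsilon=0$, and
again $\kappa=0$.
\end{proof}

\begin{corollary}
Theorem~$\ref{crit}$ holds.
\end{corollary}
\begin{proof}
Proposition~\ref{vanish} and Lemma~\ref{inj} give $\kappa_X=0$, so $X$ is
$W_2$-liftable by Theorem~\ref{obs}.
\end{proof}

\end{document}
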